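\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Global secondary CR invariants: a short proof]
{A short proof of the classification of global secondary CR invariants in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\newcommand\g{\gamma}
\newcommand\U{\Upsilon}
\newcommand\ol{\overline}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Marugame showed that the global secondary CR invariants of CR five-manifolds are spanned by the total $Q'$-curvature, the total $\mathcal{I}'$-curvature, and the integral of a cubic contraction of the Chern--Moser tensor. We give a short proof of this theorem. One Weitzenb\"ock formula reduces the possible integrands to seven, and the unwanted ones are excluded by their growth under large pluriharmonic rescalings of the contact form. No connection is computed on an example and no integral is evaluated.
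\end{abstract}
\maketitle

\section{Introduction}
The integral of a Tanaka--Webster curvature quantity over a compact CR manifold may vary with the contact form and still take a single value on all pseudo-Einstein contact forms. An integral with the latter property is called a {\it global secondary CR invariant}. The basic examples are the Burns--Epstein invariant \cite{BE1, BE2, Mar1} and the total $Q'$-curvature of Case--Yang \cite{CY} and Hirachi \cite{H}.

On five-manifolds, the work of Case--Gover \cite{CG} provides two explicit integrands. Normalized as in \cite{Mar3}, they are
\begin{align}
Q'&\equiv 2P^3-2P|A_{\a\b}|^2-S_{\a\ol\b\g\ol\mu}A^{\a\g}A^{\ol\b\ol\mu}-|V_{\a\ol\b\g}|^2, \label{Q-prime} \\
\mathcal{I}'&\equiv\frac{1}{2}P|S_{\a\ol\b\g\ol\mu}|^2+|V_{\a\ol\b\g}|^2, \label{I-prime}
\end{align}
where $\equiv$ means equality modulo divergence terms; the notation is explained in \S\ref{prelim}. Their integrals do not depend on the pseudo-Einstein contact form \cite{H, CG, Mar2, CT}. We need this fact only for boundaries of bounded strictly pseudoconvex domains in $\mathbb{C}^3$.

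By analogy with Alexakis' theorem in conformal geometry \cite{Al}, Hirachi \cite{H} conjectured that $Q'$, local CR invariants, and divergences span all integrands of global secondary CR invariants. The $\mathcal{I}'$-curvature violates this conjecture by a result of Reiter--Son \cite{RS}, and Case--Takeuchi \cite{CT} found counterexamples in all higher dimensions. The correct statement in dimension five is due to Marugame:

\begin{thm}[{\cite[Theorem 1.1]{Mar3}}]\label{main-thm}
Suppose that $F_\theta\in\calE(-3,-3)$ is a pseudo-hermitian invariant of pseudo-Einstein contact forms in dimension five, and that on each compact strictly pseudoconvex CR five-manifold its integral is the same for all such forms. Then
\[
F_\theta\equiv c_1Q'+c_2\mathcal{I}'+c_3S_\a{}^\b{}_\g{}^\mu S_\b{}^\nu{}_\mu{}^\tau S_\nu{}^\a{}_\tau{}^\g
\]
for some constants $c_1, c_2, c_3\in\mathbb{C}$.
\end{thm}

The proof in \cite{Mar3}, which is the only earlier one known to us, has two steps. First, a spanning set of integrands is found by examining seven families of contractions, with the help of a torsion identity from \cite{HMM}. Second, four coefficients are shown to vanish. For this, the Graham--Lee connection is computed for the sphere and for a Reinhardt hypersurface. Second variations are then integrated explicitly on the sphere for a sequence of pluriharmonic functions, and fourth and second variations are computed on the Reinhardt hypersurface.

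We keep this two-step plan and simplify both steps. In the first, a single Weitzenb\"ock formula handles the derivatives of both the torsion and the Chern--Moser tensor. In the second, we use that the integral for $e^{t\U}\theta$ is a polynomial in $t$, as is familiar from the conformal problem \cite{Al}. The variations that Marugame takes on the Reinhardt hypersurface are leading coefficients of such polynomials. We observe that, if the integrands are written with the CR Yamabe operator, leading coefficients suffice for the whole proof, and that none of them has to be computed. Three are nonzero because of their sign. The fourth can be made nonzero on any compact non-spherical hypersurface in $\mathbb{C}^3$, by the Weierstrass approximation theorem.

\section{Preliminaries}\label{prelim}
This section only collects standard facts. Our conventions are those of \cite{Mar3}.

\subsection{Pseudo-hermitian geometry}
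Let $M$ be a strictly pseudoconvex CR manifold of dimension five with a positive contact form $\theta$. Greek indices take the values $1, 2$ and refer to a frame of $T^{1,0}M$. They are raised and lowered by the Levi form $h_{\a\ol\b}$, where $d\theta=ih_{\a\ol\b}\theta^\a\wedge\theta^{\ol\b}$. The index $0$ refers to the Reeb vector field. We write $\nabla$ for the Tanaka--Webster connection, $R_{\a\ol\b\g\ol\mu}$ for its curvature, and $A_{\a\b}=A_{\b\a}$ for its torsion. For a function $f$ we put $f_\a=\nabla_\a f$, $f^\a=\nabla^\a f$, and $\Delta_bf=-\nabla_\a f^\a-\nabla^\a f_\a$.

A {\it pseudo-hermitian invariant} is a universal linear combination of complete contractions of products of the curvature, the torsion, its conjugate, and their covariant derivatives. A {\it divergence term} has the form $\nabla^\a Y_\a+\nabla_\a Z^\a$, where $Y$ and $Z$ are built in the same way with one free index. If $M$ is compact, its integral against $\theta\wedge(d\theta)^2$ is zero.

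Every tensor $X$ with Greek indices satisfies the Ricci identity (\cite[\S2]{Lee})
\begin{equation}\label{Ricci}
(\nabla^\g\nabla_\a-\nabla_\a\nabla^\g)X=i\delta_\a{}^\g\,\nabla_0X+R\# X,
\end{equation}
where $R\# X$ stands for a linear combination of contractions of $R_{\a\ol\b\g\ol\mu}$ with $X$.

Let $R_{\a\ol\b}$ be the Ricci tensor, and put $P=\frac16R_\a{}^\a$ and $P_{\a\ol\b}=\frac14(R_{\a\ol\b}-Ph_{\a\ol\b})$. The {\it Chern--Moser tensor} $S_{\a\ol\b\g\ol\mu}$ is the totally trace-free part of $R_{\a\ol\b\g\ol\mu}$. It is symmetric in $\a,\g$ and in $\ol\b,\ol\mu$, and it is real in the sense that $\ol{S_{\a\ol\b\g\ol\mu}}=S_{\b\ol\a\mu\ol\g}$. With $T_\a=\frac14(\nabla_\a P-i\nabla^\b A_{\a\b})$, one defines
\[
V_{\a\ol\b\g}=\nabla_{\ol\b}A_{\a\g}+i\nabla_\g P_{\a\ol\b}-iT_\g h_{\a\ol\b}-2iT_\a h_{\g\ol\b}.
\]
By the Bianchi identities (\cite[Lemma 2.2]{Lee}, \cite[\S2.1]{CT}), the tensor $V_{\a\ol\b\g}$ is trace-free and symmetric in $\a,\g$, and
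\begin{gather}
\nabla_\g A_{\a\b}=\nabla_\a A_{\g\b}, \label{Bianchi-A} \\
\nabla_{[\a}S_{\b]}{}^\g{}_\mu{}^\nu=iV_\mu{}^\nu{}_{[\a}\delta_{\b]}{}^\g+iV_\mu{}^\g{}_{[\a}\delta_{\b]}{}^\nu, \qquad
\nabla^{\ol\mu}S_{\a\ol\b\g\ol\mu}=-2iV_{\a\ol\b\g}. \label{Bianchi-S}
\end{gather}
Brackets denote skew-symmetrization. We often drop the indices inside norms.

\subsection{Pseudo-Einstein contact forms}
The form $\theta$ is {\it pseudo-Einstein} if $P_{\a\ol\b}=\frac12Ph_{\a\ol\b}$. The symmetry of $V$ then forces $T_\a=-\frac12\nabla_\a P$, and we have
\begin{align}
R_{\a\ol\b\g\ol\mu}&=S_{\a\ol\b\g\ol\mu}+P(h_{\a\ol\b}h_{\g\ol\mu}+h_{\g\ol\b}h_{\a\ol\mu}), \label{R-pE} \\
\nabla_{\ol\b}A_{\a\g}&=V_{\a\ol\b\g}-ih_{\g\ol\b}\nabla_\a P-ih_{\a\ol\b}\nabla_\g P. \label{A-pE}
\end{align}
We use two results of Lee \cite{Lee}. Every strictly pseudoconvex hypersurface in $\mathbb{C}^3$ has a pseudo-Einstein contact form. If $\theta$ is pseudo-Einstein and $\U$ is the real part of a CR function, then $e^\U\theta$ is also pseudo-Einstein.

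\subsection{CR weights and transformation formulas}
For a pseudo-hermitian invariant, the condition $F_\theta\in\calE(m,m)$ means that $F_{\lambda\theta}=\lambda^mF_\theta$ for constants $\lambda>0$. Such a rescaling fixes $\nabla$, $R_\a{}^\b{}_{\g\ol\mu}$ and $A_{\a\b}$, and divides $h^{\a\ol\b}$ by $\lambda$. Thus a complete contraction with $k$ curvature or torsion factors and $l$ derivatives, all with Greek indices, has $m=-k-l/2$.

Let $\widehat\theta=e^\U\theta$. Then $\widehat h_{\a\ol\b}=e^\U h_{\a\ol\b}$, the volume form is multiplied by $e^{3\U}$, and $S_\a{}^\b{}_{\g\ol\mu}$ is unchanged. Moreover (\cite[Lemma 2.4]{Lee}),
\begin{equation}\label{trans}
e^\U\widehat P=P+\frac12\Delta_b\U-\U_\a\U^\a, \qquad
\widehat A_{\a\b}=A_{\a\b}+i\nabla_\b\U_\a-i\U_\a\U_\b.
\end{equation}
The {\it CR Yamabe operator} $L=\Delta_b+2P$ of Jerison--Lee \cite{JL} obeys
\begin{equation}\label{Yamabe}
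\widehat L(e^{-\U}u)=e^{-2\U}Lu.
\end{equation}

\section{Proof of Theorem \ref{main-thm}}
\subsection{Pseudo-hermitian invariants of weight $(-3,-3)$}
Throughout this section $\theta$ is pseudo-Einstein. By a {\it cubic term} we mean a linear combination of complete contractions of three undifferentiated factors taken from $P, A, \ol A, S$.

The next lemma is the classical Weitzenb\"ock formula for the Kohn Laplacian (cf.\ \cite{FS, T}) in the middle degree, where the Reeb derivative drops out.

\begin{lem}\label{Weitz}
Let $X_\a$ be $A_{\a\b}$ or $S_{\a\ol\b\nu\ol\mu}$, with all indices but the first suppressed. Modulo cubic terms,
\begin{equation}\label{Weitz-eq}
|\nabla_\g X_\a|^2+|\nabla_{\ol\g}X_\a|^2\equiv|\nabla_\g X_\a-\nabla_\a X_\g|^2+2|\nabla^\a X_\a|^2.
\end{equation}
\end{lem}
\begin{proof}
Since $\delta_\g{}^\g=2$, the identity \eqref{Ricci} shows that
\[
(\nabla^\g\nabla_\g-\nabla_\g\nabla^\g)X_\a \quad\text{and}\quad 2(\nabla^\g\nabla_\a-\nabla_\a\nabla^\g)X_\g
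\]
are both of the form $2i\nabla_0X_\a+R\#X$. Contract them with the conjugate tensor $\ol X{}^\a$ and integrate by parts. Modulo cubic terms, this gives
\[
-|\nabla_\g X_\a|^2+|\nabla_{\ol\g}X_\a|^2\equiv-2(\nabla_\a X_\g)\nabla^\g\ol X{}^\a+2|\nabla^\a X_\a|^2.
\]
Now add $2|\nabla_\g X_\a|^2$ to both sides.
\end{proof}

We deduce the spanning set of \cite[Proposition 3.1]{Mar3}, with $P\,LP$ in place of $P\Delta_bP$. Put
\[
S(A,\ol A)=S_{\a\ol\b\g\ol\mu}A^{\a\g}A^{\ol\b\ol\mu}, \qquad
\tr S^3=S_\a{}^\b{}_\g{}^\mu S_\b{}^\nu{}_\mu{}^\tau S_\nu{}^\a{}_\tau{}^\g.
\]

\begin{prop}\label{list}
Modulo divergence terms, the pseudo-hermitian invariants of weight $(-3,-3)$ of pseudo-Einstein five-manifolds are spanned by
\[
P^3, \quad P|A|^2, \quad P|S|^2, \quad S(A,\ol A), \quad \tr S^3, \quad |V|^2, \quad P\,LP.
\]
\end{prop}
\begin{proof}
Remove every $\nabla_0$ by the trace of \eqref{Ricci}, and substitute \eqref{R-pE}. We are left with contractions of $k$ factors from $P, A, \ol A, S$ carrying $6-2k$ derivatives in total. For $k=1$ these are divergences.
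\medskip

\underline{Two factors}.\ After an integration by parts, each factor carries one derivative. Call a tensor {\it harmonic of type $(p,q)$} if it has $p$ unbarred and $q$ barred lower indices, is symmetric in each group, and is trace-free. The tensors
\[
\nabla_\a P, \qquad V_{\a\ol\b\g}, \qquad B=\nabla_\g A_{\a\b}, \qquad
W=\operatorname{Sym}\Bigl(\nabla_\tau S_{\a\ol\b\g\ol\mu}+\frac{4i}{5}h_{\tau\ol\mu}V_{\a\ol\b\g}\Bigr)
\]
are harmonic of types $(1,0)$, $(2,1)$, $(3,0)$, $(3,2)$, where $\operatorname{Sym}$ averages over the permutations of each group of indices. For $B$ this is \eqref{Bianchi-A}. For $W$, the two symmetrized summands have traces $-\frac{2i}{3}V$, by \eqref{Bianchi-S}, and $\frac{4i}{5}\cdot\frac56V$, which cancel.

By the first identity in \eqref{Bianchi-S}, $\nabla_\tau S_{\a\ol\b\g\ol\mu}$ differs from $W$ by a linear combination of products of $h$ and $V$. Together with \eqref{A-pE}, this expresses every first derivative of $P, A, \ol A, S$ linearly in the four harmonic tensors and their conjugates, with coefficients built from $h$. A complete contraction of two harmonic tensors vanishes unless it pairs each index of one with an index of the other. In that case the types are $(p,q)$ and $(q,p)$, and all pairings give the same result. Our eight tensors have distinct types, so only
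\[
|\nabla_\a P|^2, \quad |V|^2, \quad |B|^2, \quad |W|^2
\]
can occur.

Lemma \ref{Weitz} removes the last two at the cost of cubic terms. For $X=A$, the first term of \eqref{Weitz-eq} is $|B|^2$, and the others are combinations of $|\nabla_\a P|^2$ and $|V|^2$ by \eqref{Bianchi-A} and \eqref{A-pE}. For $X=S$, which is real, the left-hand side is $2|W|^2$ plus a multiple of $|V|^2$, and the right-hand side is a multiple of $|V|^2$ by \eqref{Bianchi-S}. Finally, $|\nabla_\a P|^2\equiv\frac12P\,LP-P^3$.
\medskip

\underline{Three factors}.\ The factors $A$ and $\ol A$ must occur equally often, and $S$ is trace-free. This leaves $P^3$, $P|A|^2$, $P|S|^2$, $S(A,\ol A)$, and the contractions of three copies of $S_\a{}^\b{}_\g{}^\mu$ without internal traces. By the symmetries of $S$, a contraction of the last kind is determined by the number $r$ of upper indices of the first copy that are paired with the second copy. Write $S=\sum_j E_j\otimes E'_j$ with trace-free $2\times2$ matrices $E_j, E'_j$. For $r\in\{0,2\}$ and for $r=1$ we obtain, respectively,
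\[
\tr S^3=\sum\tr(E_jE_kE_l)\tr(E'_jE'_kE'_l) \quad\text{and}\quad \sum\tr(E_jE_kE_l)\tr(E'_jE'_lE'_k).
\]
Their sum is zero, because $E'_kE'_l+E'_lE'_k$ is a scalar matrix.
\end{proof}

\subsection{Leading coefficients}
Let $F_\theta$ be as in Theorem \ref{main-thm}, and expand it by Proposition \ref{list}. Using \eqref{Q-prime} and \eqref{I-prime}, choose in turn $c_1$, $c_2$, $c_3$ to cancel the terms $P|A|^2$, $|V|^2$, $\tr S^3$. Then
\[
F_\theta-c_1Q'-c_2\mathcal{I}'-c_3\tr S^3\equiv G_\theta:=a_1P^3+a_2P\,LP+a_3S(A,\ol A)+a_4P|S|^2
\]
with universal constants $a_j$, and we must show that they all vanish.

Let $M$ be the boundary of a bounded strictly pseudoconvex domain in $\mathbb{C}^3$. The integral of $G_\theta$ over $M$ is independent of the pseudo-Einstein contact form, since this holds for each term on the left. Fix one such form $\theta$; from now on $\int$ denotes integration over $M$ against $\theta\wedge(d\theta)^2$. For a holomorphic polynomial $f$ on $\mathbb{C}^3$, put
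\[
N_f=f_\a\ol f{}^\a\ge0, \qquad \sigma_f=S_\a{}^\b{}_\g{}^\mu f_\b f_\mu\ol f{}^\a\ol f{}^\g.
\]
Let $\U=f+\ol f$, so that $\U_\a=f_\a$. The contact form $e^{t\U}\theta$ is pseudo-Einstein for every $t\in\mathbb{R}$, and for it the right-hand sides of \eqref{trans} are
\[
P_t=P+\frac t2\Delta_b\U-t^2N_f, \qquad (A_t)_{\a\b}=A_{\a\b}+it\nabla_\b f_\a-it^2f_\a f_\b.
\]
In the integral of $G_{e^{t\U}\theta}$ against its own volume form, all exponential factors cancel; for the second term this is \eqref{Yamabe}. Therefore
\begin{equation}\label{poly}
a_1\int P_t^3+a_2\int P_t\,LP_t+a_3\int S(A_t,\ol{A_t})+a_4\int P_t|S|^2
\end{equation}
is constant in $t$, where $L$, $S$ and all contractions refer to the fixed form $\theta$. The four integrals are polynomials in $t$ of degrees at most $6$, $4$, $4$, $2$, and their terms of these degrees are
\begin{equation}\label{leading}
-t^6\int N_f^3, \qquad t^4\int N_f\,LN_f, \qquad t^4\int\sigma_f, \qquad -t^2\int N_f|S|^2.
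\end{equation}

\subsection{The CR sphere}
Take the unit sphere with its standard contact form, for which $S=0$ and $P$ is a positive constant. Let $f=z^1$, so that $N_f$ is not identically zero. The coefficient of $t^6$ in \eqref{poly} is $-a_1\int N_f^3$, hence $a_1=0$. The coefficient of $t^4$ is then $a_2$ times
\[
\int N_f\,LN_f=2\int\bigl(|\nabla_\a N_f|^2+PN_f^2\bigr)>0,
\]
hence $a_2=0$.

\subsection{A non-spherical hypersurface}
The function $\sigma_f$ need not have a sign, but the following lemma serves in place of one.

\begin{lem}\label{density}
If $\int\sigma_f=0$ for every holomorphic polynomial $f$, then $S=0$ on $M$.
\end{lem}
\begin{proof}
Consider the sesquilinear form
\[
K(\varphi,\psi)=\int S_\a{}^\b{}_\g{}^\mu\,\varphi_{\b\mu}\,\ol\psi{}^{\a\g}
\]
on the complex span $\mathcal{V}$ of the tensors $f_\b g_\mu$, where $f$ and $g$ are holomorphic polynomials. Apply the hypothesis to $s_1f+s_2g+s_3u+s_4v$ with $s_j\in\mathbb{C}$. The coefficient of $s_1s_2\ol s_3\ol s_4$ is $4K(f_\b g_\mu,u_\b v_\mu)$, so $K$ vanishes on $\mathcal{V}$.

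For holomorphic polynomials $f$ and $u$, the Leibniz rule gives
\[
uf_\b f_\mu=(uf)_\b f_\mu-\frac12u_\b(f^2)_\mu\in\mathcal{V}.
\]
Consequently
\[
\int u\ol v\,\sigma_f=K(uf_\b f_\mu,\,vf_\b f_\mu)=0
\]
for all holomorphic polynomials $f, u, v$. The products $u\ol v$ span the polynomials in $z$ and $\ol z$, which are dense in $C(M)$ by the Weierstrass theorem. Thus $\sigma_f=0$ pointwise. At a given point, every covector $\xi_\b$ equals $f_\b$ for some linear function $f$. Hence $S_\a{}^\b{}_\g{}^\mu\xi_\b\xi_\mu\ol\xi{}^\a\ol\xi{}^\g=0$ for all $\xi$, and the symmetries of $S$ imply $S=0$.
\end{proof}

Now take any $M$ on which $S$ does not vanish identically. The ellipsoid $|z|^2+\frac12\operatorname{Re}\bigl((z^3)^2\bigr)=1$ is an example; see \cite{W} or \cite[Theorems 1.1 and 1.2]{RS}. By Lemma \ref{density}, there is an $f$ with $\int\sigma_f\ne0$. Since $a_1=a_2=0$, it follows from \eqref{leading} that the coefficient of $t^4$ in \eqref{poly} is $a_3\int\sigma_f$. Hence $a_3=0$. The coefficient of $t^2$ is then $-a_4\int N_f|S|^2$. The integrand is nonnegative, and it is positive wherever $\sigma_f\ne0$. Hence $a_4=0$, and Theorem \ref{main-thm} follows. \qed

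\end{document}
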